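\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Drig}{\mathrm{D}_{\mathrm{rig}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\pg}{(\varphi,\Gamma)}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Slopes and Galois embeddings in families}
\author{Claude}
\date{Autonomous unpublished manuscript}
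\maketitle

\begin{abstract}
We prove that every arithmetic family of $\pg$-modules over an affinoid space is a subquotient of a family of Galois representations over the same space. More precisely, a family whose rigid fibers have negative slopes embeds in a family of Galois representations. The slope polygons may vary, and the base is neither shrunk nor covered.
\end{abstract}

\tableofcontents

\section*{Introduction}
Let $K$ be a finite extension of $\Qp$. By the work of Fontaine, Cherbonnier--Colmez \cite{CC} and Kedlaya \cite{Ke05,Ke08}, the $p$-adic representations of $G_K$ are the $\pg$-modules over the Robba ring which are pure of slope $0$. The slope filtration theorem also ties the remaining $\pg$-modules to Galois representations: a module with nonpositive slopes is a submodule of an \'etale one. This is proved in \cite[Appendix]{Ke09}, by a variant of the d\'evissage with which Liu \cite{Li08} extended Tate duality to $\pg$-modules.

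For arithmetic families, both ingredients of this d\'evissage fail. Liu \cite{Li13} showed that slope polygons are semicontinuous around rigid points but need not be locally constant, so a family has in general no slope filtration. Chenevier observed that even an \'etale family need not lie in the image of the functor $\Drig$ of Berger and Colmez \cite[Remarque 4.2.10]{BC}. One does recover a Galois representation near a rigid point with \'etale fiber \cite{KL10}, and more generally on an open subspace of the base \cite{He}. For global purposes, Galois representations have been replaced by stacks of $\pg$-modules \cite{EG,EGH,Mi}, and the basic theorems on families have required new proofs \cite{KPX}. Kedlaya and Liu \cite[Remark 7.4.13]{KL15} point to Berkovich points as the obstacle to a global theory of slopes for arithmetic families.

We show that the conclusion of the d\'evissage nevertheless holds over any affinoid base, under a hypothesis on the rigid fibers alone. Let $A$ be an affinoid algebra over $\Qp$, not necessarily reduced, and let $M(A)$ be its set of rigid points. By a \emph{family} we mean a $(\varphi,\Gamma_K)$-module over the Robba ring with coefficients in $A$, as in \cite{KPX}. Submodules are always required to have projective quotient. By a \emph{Galois family} we mean a finite free $A$-module with a continuous linear action of $G_K$.

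\begin{theorem}[Theorem \ref{main}]\label{main-intro}
Let $D$ be a family over $A$. If the slopes of $D_x$ are negative for every $x\in M(A)$, then $D$ is a submodule of $\Drig(V)$ for some Galois family $V$ over $A$. If they are positive for every $x\in M(A)$, then $D$ is a quotient of some $\Drig(V)$.
\end{theorem}

One can take $V$ to be a deformation of a single permutation representation modulo $p$. The bound on the slopes is optimal. The fibers of a submodule of $\Drig(V)$ have nonpositive slopes, while Chenevier's family has slope $0$ and admits no nonzero map to any $\Drig(V)$ (see \S\ref{example}). Twisting removes every hypothesis on the slopes.

\begin{corollary}[Corollary \ref{subquotient}]
Every family over $A$ is a subquotient of $\Drig(V)$ for some Galois family $V$ over $A$.
\end{corollary}

The proof rests on two theorems about the vector bundle $\widetilde D$ attached to $D$ on the product of the Fargues--Fontaine curve \cite{FF} with $M(A)$. We state them for $K=\Qp$. The first turns pointwise information on slopes into global information.

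\begin{theorem}[Theorem \ref{vanishing}]
If the slopes of $D_x$ are positive for every $x\in M(A)$, then $\mathrm H^1(\widetilde D)=0$.
\end{theorem}

The second is a global substitute for the Dieudonn\'e--Manin decomposition, in the spirit of Drinfeld and Simpson \cite{DS}. It does not involve $\Gamma$. An \emph{isocrystal} is the family obtained by extension of scalars from a finite projective $A$-module with an automorphism $\varphi$ and the trivial action of $\Gamma$.

\begin{theorem}[Theorem \ref{uniformization}]
For any family of $\varphi$-modules $D$, there are an integer $m\geq1$ and an isocrystal $\cE$ such that $\widetilde D^{\oplus m}\oplus\widetilde\cE$ becomes trivial after inverting a section of $\OO(1)$ on the Fargues--Fontaine curve.
\end{theorem}

Our construction of $V$ is not functorial and gives no bound on its rank. We also leave open which families with nonpositive slopes embed in Galois families.

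The paper has two parts. In \S1 we study $\widetilde D$ without its Galois action. After fixing notation in \S1.1 and \S1.2, we prove the vanishing theorem in \S1.3 and \S1.4. Berkovich points enter here, but we need no slope filtration at them: the action of $\Gamma$ lets us move a destabilizing section to a rigid point. In \S1.5 we prove the uniformization theorem. In \S1.6 we deduce that a family with negative slopes, after adding other families to it, is the kernel of a surjection between constant bundles. In \S2 we restore the Galois action by perturbing extension classes. A first, rough perturbation in \S2.1 embeds $D$ in a family whose slopes are very close to $0$. For such a family, \S2.2 approximates extension classes by classes fixed by an open subgroup of $G_K$. We prove Theorem \ref{main-intro} in \S2.3 and its optimality in \S2.4.

\begin{convention}
We normalize $|p|=p^{-1}$. The norm of a matrix is the maximum of the norms of its entries. We equip $A$ with a residue norm, taken over $E$ when $A$ is given as an algebra over a finite extension $E$ of $\Qp$. Its values are discrete, so $A$ has an orthogonal basis over $\Qp$. Treating connected components separately, we assume that families have constant rank.

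As in \cite{Li13}, the module with basis $e$ and $\varphi(e)=p^{-1}e$ has slope $1$. For $\alpha\in A^\times$, we write $D\langle\alpha\rangle$ for $D$ with $\varphi$ replaced by $\alpha\varphi$. Until Theorem \ref{main} we take $K=\Qp$, and we put $G=G_{\Qp}$.
\end{convention}

\section{Families on the Fargues--Fontaine curve}

\subsection{The period rings}
Fix a compatible system $\epsilon\in\mathbb C_p^\flat$ of primitive $p$-power roots of unity, and normalize $|\epsilon-1|=p^{-1}$. Put $T=[\epsilon]-1$ and $t=\log(1+T)$. Let $\chi$ be the cyclotomic character. For a finite extension $L$ of $\Qp$, put $H_L=G_L\cap\ker\chi$ and $\Gamma_L=G_L/H_L$.

\begin{definition}
For $r>0$, define a norm on $W(\OO_{\mathbb C_p^\flat})[1/p,1/[\epsilon-1]]$ by
\[
\Big|\sum_j p^j[y_j]\Big|_r=\max_j p^{-j}|y_j|^r.
\]
For an interval $J=[r_1,r_2]$ with positive rational endpoints, let $\tR^J$ be the completion for $\max\{|\cdot|_{r_1},|\cdot|_{r_2}\}$. We write $\{r\}$ for $[r,r]$, and take inverse limits for half-open intervals. A subscript $A$ denotes completed tensor product with $A$ over $\Qp$. Note that $|\varphi(f)|_{r/p}=|f|_r$.
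\end{definition}

We use the following standard properties of the Robba ring $\cR_L$ attached to the cyclotomic extension of $L$; see \cite{CC,Co,BC} and \cite[\S2.2]{KPX}. We omit $L$ when $L=\Qp$, and then take $T_L=T$.
\begin{enumerate}
\item[(a)] There is $r_L>0$ such that for $J\subset(0,r_L]$, the ring $\cR_L^J$ is a closed subring of $(\tR^J)^{H_L}$. It consists of Laurent series in a variable $T_L$ over a finite unramified extension of $\Qp$, and $|\sum a_iT_L^i|_r=\max|a_i|p^{-ir/e_L}$ for an integer $e_L\geq1$.
\item[(b)] We have $\cR_L^{J/p}=\bigoplus_{i=0}^{p-1}(1+T)^i\varphi(\cR_L^J)$. The corresponding left inverse $\psi$ of $\varphi$ satisfies $|\psi(f)|_{pr}\leq p^{c_Lr}|f|_r$ for a constant $c_L\geq 0$. (The $T_L^i$ with $0\leq i<p$ form an orthogonal basis over $\varphi(\cR_L^J)$, and the $\psi(T_L^i)$ have integral coefficients.)
\item[(c)] For closed $J\subset(0,r]$, the union of the rings $\varphi^{-m}(\cR_L^{(0,r/p^m]})$, over all $L$ and all large $m$, is dense in $\tR^J$.
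\end{enumerate}
A family $D$ is defined on $(0,r]$ for small $r$. For $J\subset(0,r]$, let $D^J$ be its module of sections over $\cR_A^J$, and let $\widetilde D^J$ be the base change to $\tR_A^J$. If $J$ is closed, the operator norm of $\gamma-1$ on $D^J$ tends to $0$ as $\gamma\to1$ in $\Gamma$ \cite[\S2.2]{KPX}.

\subsection{Bundles}
Fix a rational number $s$ with $s<1/(p^{\nu-1}(p-1))<ps$ for some integer $\nu\geq1$. Put
\[
I=[s,ps],\qquad R=\tR_A^I,\qquad R_0=\tR_A^{\{s\}},\qquad R_1=\tR_A^{\{ps\}}.
\]
Frobenius identifies these rings, isometrically and $G$-equivariantly, with those for $s/p$. Hence we may take $s$ as small as we like.

\begin{definition}
A \emph{bundle} is a finite projective $R$-module $M$ with a $\varphi$-semilinear bijection $\varphi:M\otimes_RR_1\to M\otimes_RR_0$. We write $\OO$ for the unit object, and call $\OO^n$ \emph{trivial}. Let $\mathrm H^0(M)$ and $\mathrm H^1(M)$ be the kernel and cokernel of $\varphi-1:M\to M\otimes_RR_0$. A bundle is \emph{equivariant} if it is given a continuous semilinear action of $G$ commuting with $\varphi$.
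\end{definition}

Bundles are the vector bundles on the product of the Fargues--Fontaine curve with $M(A)$. We have $\mathrm{Ext}^1(M,N)=\mathrm H^1(M^\vee\otimes N)$, and $\mathrm H^0(\OO)=A$ by \cite{FF} and the choice of an orthogonal basis of $A$. For the following theorem see \cite[\S\S2--4]{KP} and \cite[\S5.1]{EGH}.

\begin{theorem}\label{equivalence}
The functor $D\mapsto\widetilde D=\widetilde D^I$ is an equivalence of exact tensor categories from families to equivariant bundles. It sends $\Drig(V)$ to $V\otimes_A\OO$.
\end{theorem}

\begin{lemma}\label{lang}
\begin{enumerate}
\item[(1)] For $x\in R_0$, there is $w\in R$ with $\varphi(w)-w=x$ and $|w|\leq|x|$. In particular, $\mathrm H^1(\OO)=0$.
\item[(2)] If $F\in\GL_n(R_0)$ and $|F-1|<1$, then $U^{-1}F\varphi(U)=1$ for some $U\in\GL_n(R)$ with $|U-1|<1$.
\item[(3)] If $M\cong\OO\langle\alpha\rangle^n$, then every sufficiently small perturbation of $\varphi$ on $M$ defines an isomorphic bundle.
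\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume $A=\Qp$. Then $x$ is a convergent sum of terms $p^j[y]$ of norm at most $|x|$. Choose $y_1$ with $y_1^p-y_1=y$ and $|y_1|,|y_1|^p\leq|y|$. The norm of $[y_1]$ in $R$ is at most $|y|^s$, and $\varphi([y_1])-[y_1]-[y]$ lies in $p[y]W(\OO_{\mathbb C_p^\flat})$. This solves the equation up to an error of norm at most $|x|/p$, and we iterate.

For (2), solve $\varphi(w)-w=1-F$ by (1). Changing basis by $1+w$ replaces $F$ by a matrix within $|F-1|^2$ of $1$, and we iterate again. Part (3) follows by twisting.
\end{proof}

\begin{lemma}\label{runge}
Let $\xi\in R$ be invertible in $R_0$ and $R_1$. Suppose that some $\theta\in R[1/\xi]$ satisfies $|\theta|_s<1$ and $|\theta-1|_{ps}<1$. Then $R[1/\xi]$ is dense in $R_0\times R_1$.
\end{lemma}
\begin{proof}
The ring $R$ is dense in each factor, and $\theta^{p^k}$ tends to $(0,1)$.
\end{proof}

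Such a $\xi$ is not a zero divisor, because $R$ embeds in $R_0\times R_1$. If $M$ is a bundle, a finite projective submodule of $M[1/\xi]$ which generates $M[1/\xi]$ agrees with $M$ over $R_0$ and $R_1$, and so is again a bundle.

\subsection{Bounded sections}
In this subsection and the next, $P$ is a family whose rigid fibers have positive slopes. Let $\Omega$ be a complete nonarchimedean field with a continuous homomorphism $A\to\Omega$.

\begin{definition}
Let $N$ be a family defined on $(0,ps]$. An element $y\in N_\Omega$ is \emph{bounded} if
\[
\limsup_{n\to\infty}|\langle y,\varphi^n(v)\rangle|_{s/p^n}<\infty
\qquad\text{for all }v\in(N_\Omega^\vee)^{\{s\}}.
\]
\end{definition}

It suffices to test generators $v$. Boundedness is preserved by $\varphi$, by $\Gamma$, by tensor and exterior products, and by extension of $\Omega$.

\begin{proposition}\label{nobounded}
The module $P_\Omega^\vee$ has no nonzero bounded element.
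\end{proposition}
\begin{proof}
Suppose that it has one. We may assume that $\Omega$ is spherically complete, so that $\cR_\Omega$ is a B\'ezout domain \cite{La}. Let $y_1,\dots,y_k$ be a maximal linearly independent set of bounded elements. Write $y=y_1\wedge\dots\wedge y_k=fe$, where $f\in\cR_\Omega$ and $e$ generates a direct summand of $\wedge^kP_\Omega^\vee$. By maximality, $\varphi$ and $\Gamma$ preserve this summand. In particular $\varphi(e)=\lambda e$ with $\lambda\in\cR_\Omega^\times$.

We first produce an eigenvector of $\varphi$. The operator $\nabla=\log\gamma/\log\chi(\gamma)$ acts on functions by $t\,d/dt$, and $\nabla e=be$ for some $b\in\cR_\Omega$. As $\nabla$ commutes with $\varphi$, we have $\varphi(b)-b=\nabla(\lambda)/\lambda$, and there is a similar formula for each $\gamma\in\Gamma$. Hence $b$ is invariant under $\varphi$ and $\Gamma$ modulo $t$. By $\Gamma$-invariance, its value at $\zeta_{p^n}-1$ lies in $\Omega\subset\Omega\otimes\Qp(\mu_{p^n})$ for large $n$. By $\varphi$-invariance, this value $b_0$ is independent of $n$. Thus $\omega=(b-b_0)\,dt/t$ is a differential over $\cR_\Omega$, and
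\[
\varphi^*\omega-\omega=d\lambda/\lambda.
\]
Since $\varphi^*$ multiplies residues by $p$, and $j=\res(d\lambda/\lambda)$ is an integer, we can write $(p-1)\omega=j\,dT/T+dg$ with $g\in\cR_\Omega$.

Fix a small $r$. For large $l$, the function $u=T^{jp^l}\exp(p^lg)$ is a unit on $[r/p,r]$, and $du/u=m\omega$ with $m=(p-1)p^l$. Then $c=\lambda^mu/\varphi(u)$ has zero derivative on $\{r/p\}$, so $c\in\Omega^\times$. The equation $u=c\lambda^{-m}\varphi(u)$ continues $u$ to a unit on $(0,r]$. Put $N=(\wedge^kP^\vee)^{\otimes m}$ and $e'=u^{-1}e^{\otimes m}\in N_\Omega$. Then $\varphi(e')=ce'$.

Next we check that $|c|\geq1$. Write $y^{\otimes m}=f'e'$. Since $f'\neq0$, the numbers $|f'|_{s/p^n}$ are bounded away from $0$ for large $n$. Choose $n_0$ and $v$ with $a=\langle e',\varphi^{n_0}(v)\rangle\neq0$. Then $\langle y^{\otimes m},\varphi^{n_0+n}(v)\rangle=f'c^{-n}\varphi^n(a)$, and the claim follows because $y^{\otimes m}$ is bounded.

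Finally we pass to a rigid point. Let $A'$ be the ring of functions on $M(A)\times\{1\leq|Y|\leq p^i\}$, where $p^i\geq|c|$. Map $A'$ to $\Omega$ by $Y\mapsto c$, and put $Q=N_{A'}^\vee\langle Y\rangle$. The nonzero linear form $\ell(v)=\res(\langle e',v\rangle\,dt)$ on $N_{A'}^\vee$ satisfies $\ell(\psi v)=c\,\ell(v)$. Hence $Q/(\psi-1)\neq0$. By \cite[Proposition 3.3.2]{KPX}, the cokernel of $\psi-1$ on a family is finite over the coefficient algebra. So $Q_z/(\psi-1)$ is nonzero and finite-dimensional for some $z\in M(A')$.

A nonzero linear form on this quotient is continuous on $Q_z$ by the open mapping theorem. Under the residue pairing it corresponds to a nonzero element of $(Q_z^\vee)^{\varphi=1}$. But slopes add in tensor and exterior products at rigid points \cite[\S1.7]{Ke08}, and $|Y(z)|\geq1$. Hence all slopes of $Q_z^\vee$ are negative, a contradiction.
\end{proof}

Choose $v_1,\dots,v_k\in P^{(0,ps]}$ and elements $v_i^*$ of the dual with $\sum_i\langle v_i^*,\cdot\rangle v_i=\mathrm{id}$. For $w\in P_\Omega^{\{s/p^n\}}$, put
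\[
\|w\|_n=\max_i|\langle\varphi^n(v_i^*),w\rangle|_{s/p^n}.
\]
This is the norm of the vector of coordinates of $\varphi^{-n}(w)$ on $\{s\}$.

\begin{corollary}\label{decay}
For $v\in P_\Omega^{\{s\}}$ and $\delta>0$, there is a finite decomposition $v=\sum_{n\geq0}w_n$ with $w_n\in P_\Omega^{[s/p^n,s]}$ and $\|w_n\|_n<\delta$.
\end{corollary}
\begin{proof}
Let $q(v)$ be the infimum of $\max_n\|w_n\|_n$ over all such finite sums. This is a continuous seminorm on a space of countable type. If $q\neq0$, there is a nonzero linear form $\ell$ with $|\ell|\leq q$, by \cite[2.7.2/3]{BGR}. For $w\in P_\Omega^{(0,s]}$, put
\[
y(w)=\sum_{j\in\mathbb Z}\ell(T^{-j}w)T^j.
\]
We have $|\ell(T^{-j}w)|p^{-js/p^n}\leq\|w\|_n$ for all $n\geq0$. So $y(w)$ converges on $(0,s/p]$, and $|y(w)|_{s/p^n}\leq\|w\|_n$ for $n\geq1$. The map $y$ commutes with $T^{\pm1}$, and therefore extends by continuity to an element of $(P_\Omega^\vee)^{(0,s/p]}$. It is nonzero because its constant term is $\ell$. It is bounded because $\|\varphi^n(v)\|_n=\|v\|_0$. This contradicts Proposition \ref{nobounded}.
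\end{proof}

\subsection{The vanishing theorem}
For Banach spaces $W,W'$ over $\Qp$, call an operator $W\widehat\otimes A\to W'\widehat\otimes A$ \emph{analytic} if it belongs to $\mathcal L(W,W')\widehat\otimes A$, where $\mathcal L(W,W')$ has the operator norm. The next lemma is a nonarchimedean counterpart of a theorem of Allan \cite{Al}.

\begin{lemma}\label{allan}
If an analytic operator $\Theta$ has an analytic right inverse on each member of a finite affinoid covering of $M(A)$, then it has one on $M(A)$.
\end{lemma}
\begin{proof}
By \cite[8.2.2]{BGR}, it suffices to treat a covering $U_1=\{|f|\leq1\}$, $U_2=\{|f|\geq1\}$. Let $\Sigma_i$ be a right inverse on $U_i$, and put $\pi_i=1-\Sigma_i\Theta$. Every analytic operator $\kappa$ on $U_1\cap U_2$ is a sum $\kappa_1+\kappa_2$, with $\kappa_i$ analytic on $U_i$ and $|\kappa_i|\leq C|\kappa|$ for a constant $C$. The ring $\OO(U_2)$ is dense in $\OO(U_1\cap U_2)$, and $\pi_2\pi_1=\pi_1$. So there is an analytic $h$ on $U_2$ with $|\pi_1-\pi_2h|<1/(2C)$. If $\Theta\kappa=0$, then
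\[
\kappa=\pi_1\kappa=\pi_1\kappa_1+\pi_2h\kappa_2+(\pi_1-\pi_2h)\kappa_2.
\]
All three terms are killed by $\Theta$, and the last has norm at most $|\kappa|/2$. By iteration, $\kappa=\kappa_1'+\kappa_2'$ with $\kappa_i'$ analytic on $U_i$ and killed by $\Theta$. For $\kappa=\Sigma_1-\Sigma_2$, the right inverses $\Sigma_1-\kappa_1'$ and $\Sigma_2+\kappa_2'$ glue.
\end{proof}

\begin{theorem}\label{vanishing}
Let $P$ be a family whose rigid fibers have positive slopes. There is $\rho<1$ such that
\[
\mathrm H^1(\widetilde P_{A\otimes E}\langle\alpha\rangle)=0
\]
for every finite extension $E$ of $\Qp$ and every $\alpha\in E$ with $\rho\leq|\alpha|\leq1$.
\end{theorem}
\begin{proof}
The $v_i^*$ identify $\widetilde P^J$ with the image of an idempotent $\Pi$ on $(\tR_A^J)^k$, where $\Pi x=\sum x_iv_i$. It suffices to prove surjectivity of the analytic operator
\[
\Theta:R^k\oplus R_0^k\to R_0^k,\qquad
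(x,x')\mapsto(\alpha\varphi-1)\Pi x+(1-\Pi)x',
\]
with scalars extended to $E$.

Let $0<\eta<1$. Choose a Schauder basis of $\tR^{\{s\}}$ which is orthogonal up to a factor $p$. Expand each basis vector in terms $p^j[y]$ of no larger norm, and separate the terms with $|y|^s\leq\eta$ from the others. This defines a linear splitting $f=f^++f^-$, with $f^+\in\tR^I$, $f^-\in\tR^{(0,s]}$ and
\[
|f^+|_s\leq p|f|_s,\qquad |f^+|_{ps}\leq p\eta|f|_s,\qquad
|f^-|_r\leq p\eta^{-1}|f|_s\quad(r\leq s).
\]

Let $z$ be a point of the Berkovich spectrum of $A$, with completed residue field $\Omega$. Corollary \ref{decay} gives $v_i=\sum_nw_{i,n}$ with $\|w_{i,n}\|_n<\delta$ at $z$. We may assume that the $w_{i,n}$ are defined over an affinoid neighborhood $U$ of $z$: approximate those with $n\geq1$, and let $w_{i,0}$ absorb the difference. Over $U$, define
\[
\Sigma x=-\sum_ix_i^+v_i+\sum_{i,n}\sum_{j=1}^n(\alpha\varphi)^{-j}(x_i^-w_{i,n}).
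\]
This is an analytic operator with values in $\widetilde P^I$. By telescoping,
\[
\Theta(\Sigma x,x)=x-\alpha\Xi x-\sum_n\alpha^{-n}\Xi_nx,
\]
where $\Xi x=\sum_i\varphi(x_i^+v_i)$ and $\Xi_nx=\sum_i\varphi^{-n}(x_i^-w_{i,n})$.

At $z$, the analytic operators $\Xi$ and $\Xi_n$ have norms at most $C\eta$ and $p\eta^{-1}\delta$, where $C$ is independent of $\eta$ and $\delta$. Choose first $\eta$ and then $\delta$ so that both bounds are less than $1$. After shrinking $U$, these finitely many operators have norm less than $1$ for a suitable Banach algebra norm on $\OO(U)$. Indeed, write each of them as $\sum l_j\otimes a_j$ with $|l_j||a_j(z)|<1$. All but finitely many terms are already small, and the others become small on a Weierstrass neighborhood of $z$.

The operators $\Xi,\Xi_n$ do not depend on $\alpha$. Hence $\Theta$ has an analytic right inverse on $U$ whenever $|\alpha|$ is close enough to $1$. Since the Berkovich spectrum is compact, Lemma \ref{allan} finishes the proof.
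\end{proof}

\subsection{Stable uniformization}
For a commutative Banach algebra $\Lambda$ over $\Qp$, let $\overline{\KK}_1(\Lambda)$ be the quotient of $\KK_1(\Lambda)$ by the subgroup of classes of matrices $u$ with $|u-1|<1$. If a matrix $n$ is topologically nilpotent, then $(1+n)^{p^k}\to1$, so $1+n$ is torsion in $\overline{\KK}_1(\Lambda)$. For $u\in\Lambda^\times$ and $f\in\KK_0(\Lambda)$, write $\{u,f\}\in\KK_1(\Lambda)$ for their product. If $f$ is represented by an idempotent $e$, this is the class of $ue+1-e$.

The following argument is that of Atiyah and Bott \cite{AB}; see also \cite{Ka}.

\begin{lemma}\label{bott}
For a closed interval $J$, the vector space $\overline{\KK}_1(\cR_A^J)\otimes\mathbb Q$ is spanned by the image of $\KK_1(A)$ and the classes $\{T,f\}$ with $f\in\KK_0(A)$.
\end{lemma}
\begin{proof}
Approximate a given invertible matrix by a Laurent polynomial, and multiply by a power of $T$. By elementary operations on larger matrices (Higman's linearization), we are reduced to an invertible matrix $u=a+bT$ with $a,b$ over $A$. Write $u^{-1}=\sum g_iT^i$. The relations $ag_i+bg_{i-1}=\delta_{i0}=g_ia+g_{i-1}b$ give
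\[
g_ibg_{j-1}-g_{i-1}bg_j=\delta_{j0}g_i-\delta_{i0}g_j.
\]
Moreover $g_ibg_j\to0$ as $|i|\to\infty$ with $i+j$ fixed. It follows that $g_{-1}bg_j$ and $g_jbg_{-1}$ are equal to $g_j$ for $j<0$, and vanish for $j\geq0$. Thus $e=g_{-1}b$ and $e'=bg_{-1}$ are idempotents, and
\[
eu^{-1}=u^{-1}e'=\sum_{i<0}g_iT^i.
\]

So $u$ is the direct sum of isomorphisms $\operatorname{im}e\to\operatorname{im}e'$ and $\ker e\to\ker e'$. The first has inverse $\sum_{i<0}g_iT^i$. Hence $b$ is invertible there, and $u=bT(1+b^{-1}aT^{-1})$, where the geometric series inverting the last factor converges. Similarly, $u=a(1+a^{-1}bT)$ on the second summand, with $a^{-1}bT$ topologically nilpotent. Therefore
\[
u=(be+a(1-e))\,(Te+1-e)\,(1+n)
\]
with $be+a(1-e)$ invertible over $A$ and $n$ topologically nilpotent.
\end{proof}

For small $s$ we have $|\varphi(T)/T^p-1|<1$ on $I$, so that $\{\varphi(T),f\}=p\{T,f\}$ modulo torsion in $\overline{\KK}_1$.

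\begin{proposition}\label{kzero}
For a family of $\varphi$-modules $D$ and small $s$, the class of $D^I$ in $\KK_0(\cR_A^I)\otimes\mathbb Q$ comes from $\KK_0(A)\otimes\mathbb Q$.
\end{proposition}
\begin{proof}
We recall the Toeplitz index (compare \cite{Ka}). Let $\mathcal K$ be the norm closure of the finite matrices acting on $\Lambda\langle z\rangle$. The sums of Toeplitz operators and elements of $\mathcal K$ form an algebra, in which $\mathcal K$ is an ideal with quotient $\Lambda\langle z,z^{-1}\rangle$. Approximation of idempotents gives $\KK_0(\mathcal K)=\KK_0(\Lambda)$. The boundary map kills every $u$ with $|u-1|<1$, since its Toeplitz operator is invertible. With the appropriate sign, we get a natural homomorphism
\[
\partial:\overline{\KK}_1(\Lambda\langle z,z^{-1}\rangle)\to\KK_0(\Lambda),
\qquad \partial\{z,f\}=f.
\]

We now tensor all groups with $\mathbb Q$. Let $J=[s,p^2s]$. Apply Lemma \ref{bott} over $A\langle z,z^{-1}\rangle$ to $\{z,[D^J]\}$, and then apply $\partial$. This gives
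\[
[D^J]=f_0+\partial\{T,f\},\qquad
f_0\in\KK_0(A),\quad f\in\KK_0(A\langle z,z^{-1}\rangle).
\]
Restriction and $\varphi$ give two maps $\cR_A^J\to\cR_A^I$. Both send $[D^J]$ to $[D^I]$ and fix $f_0$. Hence $\partial\{T,f\}=\partial\{\varphi(T),f\}=p\,\partial\{T,f\}$ over $I$, so this class vanishes.
\end{proof}

From now on, whenever $\varpi$ appears, $A$ is an algebra over $E=\Qp(\varpi)$, where $\varpi^h=p$ for an integer $h\geq1$. Put $M(k)=M\langle\varpi^{-k}\rangle$, so that $\OO(1)$ has slope $1/h$. For $y\in\mathbb C_p^\flat$ with $0<|y|<1$, the element
\[
\tau=\sum_{k\in\mathbb Z}\varpi^{-k}[y^{p^k}]
\]
satisfies $\varphi(\tau)=\varpi\tau$. Choose $|y|$ so that the term $k=0$ is strictly dominant at $ps$. Then the term $k=1$ is strictly dominant at $s$. Thus Lemma \ref{runge} applies to $\tau$, with $\theta=[y]/\tau$. For any bundle $M$ we have $\tau^kM\cong M(-k)$.

\begin{definition}
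A bundle $M$ is \emph{elementary} if its underlying module is $R^n$ and $UR^n\subset M[1/\tau]$ is a trivial bundle for some $U$ in the group generated by $\GL_n(R)$ and $\diag(\tau,1,\dots,1)$.
\end{definition}

This property is preserved by duality, and by replacing a free direct summand $N$ with $N(k)$.

\begin{theorem}\label{uniformization}
For any family of $\varphi$-modules $D$, there are $m\geq1$ and an isocrystal $\cE$ such that $\widetilde D^{\oplus m}\oplus\widetilde\cE$ is elementary. We may require all rigid fibers of $\cE$ to have slopes less than $-1$.
\end{theorem}
\begin{proof}
By Proposition \ref{kzero}, there are $m$ and a finite projective $A$-module $Q$ such that $D_1=D^{\oplus m}\oplus(Q\otimes_A\cR_A)\langle p^2\rangle$ is free over $I$. Let $F$ be the matrix of $\varphi$, with entries in $\cR_A^{\{s\}}$. By Lemma \ref{bott}, after replacing $D_1$ with a direct sum of copies of itself, we have
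\[
[F]=[g]+\{\varphi(T)/T,f\}\quad\text{in }\overline{\KK}_1(\cR_A^{\{s\}})
\]
for an invertible matrix $g$ over $A$ and some $f\in\KK_0(A)$. Add the free isocrystal with matrix $g^{-1}$ and enough trivial summands. Then change basis by a matrix over $\cR_A^I$ of class $-\{T,f\}$. The class of $F$ becomes zero. After adding further trivial summands, $F=F_1F_2$, where $F_1$ is a product of elementary matrices and $|F_2-1|_s<1$.

Apply Lemma \ref{runge} to the off-diagonal entry of each elementary factor of $F_1$. We obtain a product $U$ of elementary matrices over $R[1/\tau]$ which is arbitrarily close to $F_1$ over $R_0$ and to $1$ over $R_1$. We can thus arrange $|U^{-1}F\varphi(U)-1|_s<1$, and then $UR^n$ is trivial by Lemma \ref{lang}. An elementary matrix over $R[1/\tau]$ is conjugate to one over $R$ by a diagonal matrix of powers of $\tau$. So our bundle is elementary. Finally, twist the free isocrystals that we added by $\OO(-k)$ for large $k$.
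\end{proof}

\subsection{Presentations by constant bundles}
We start with an Euler sequence. The uniformity in $z$ will be needed in \S2.3.

\begin{lemma}\label{euler}
Let $z\in\mathbb C_p^\flat$ satisfy $|z|^{s(p-1)}=|\varpi|^{-2}$. The bundle with basis $e,f$ and
\[
\varphi(e)=\varpi e,\qquad \varphi(f)=\varpi^{-1}f+[z]e
\]
is trivialized by a matrix $U\in\GL_2(R)$ for which $|U|$ and $|U^{-1}|$ are bounded in terms of $p$ and $h$ alone.
\end{lemma}
\begin{proof}
Put $y=[z^{1/(p+1)}]$, $e_1=y^{-1}f$ and $e_2=\varpi^{-1}y^{-p}f+ye$. This change of basis has determinant $\pm1$, and the norms of its entries depend only on $p$ and $h$. We have
\[
\varphi(e_1)=e_2,\qquad
\varphi(e_2)=-e_1+(\varpi y^{p-1}+\varpi^{-1}y^{-p(p-1)})e_2.
\]
Both terms in the parentheses have norm $|\varpi|^{(p-1)/(p+1)}<1$ at $s$. The matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ is trivialized over $W(\overline{\mathbb F}_p)$ by Lang's theorem. Now apply Lemma \ref{lang}(2).
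\end{proof}

Taking symmetric powers, we get for every $k\geq0$ an exact sequence
\[
0\to\OO(-1)^k\to\OO^{k+1}\to\OO(k)\to0. \tag{$*$}
\]

\begin{proposition}\label{linear}
Let $M$ be an elementary bundle.
\begin{enumerate}
\item[(1)] There is an exact sequence $0\to M\to\OO(k)^b\to\OO(k+1)^a\to0$ with $k\geq0$.
\item[(2)] If $\mathrm H^1(M^\vee(-2))=0$, there is an exact sequence
\[
0\to M\oplus\OO(-2)^c\to\OO(-1)^{b'}\to\OO^{a'}\to0.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $U$ as in the definition for $M^\vee$. For large $k$, the matrix $\tau^kU$ is a product of elements of $\GL_n(R)$ and copies of $\diag(\tau,1,\dots,1)$. So there is a chain of bundles
\[
\OO^n=N_0\subset N_1\subset\dots\subset N_l=M^\vee(k),
\qquad N_{i+1}/N_i\cong R/\tau R.
\]
We show by induction that each $N_i$ has a resolution $0\to\OO(-1)^a\to\OO^b\to N_i\to0$. Given one, $\mathrm H^1(N_i)=0$ by Lemma \ref{lang}. Hence a generator of $N_{i+1}/N_i$ lifts to $\mathrm H^0(N_{i+1})$. We obtain a surjection $\OO^{b+1}\to N_{i+1}$ whose kernel is an extension of $\tau\OO\cong\OO(-1)$ by $\OO(-1)^a$. This extension splits because $\mathrm H^1(\OO)=0$. Dualizing the resolution of $N_l$ proves (1).

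For (2), use $(*)$ to choose a surjection $\OO(-1)^{b_1}\to\OO(k)^b$ with kernel $\OO(-2)^c$. The preimage of $M$ is an extension of $M$ by $\OO(-2)^c$, which splits by hypothesis. Thus $M\oplus\OO(-2)^c$ is the kernel of a surjection $\OO(-1)^{b_1}\to\OO(k+1)^a$. Pull this back along a surjection $\OO^{a'}\to\OO(k+1)^a$ given by $(*)$. The new middle term is an extension of $\OO(-1)^{b_1}$ by copies of $\OO(-1)$, so it is a direct sum of copies of $\OO(-1)$.
\end{proof}

\section{Construction of Galois families}

\subsection{Reduction to small slopes}
The maps in Proposition \ref{linear} do not respect the Galois action. We first obtain an equivariant embedding by allowing the target to have two slopes.

\begin{proposition}\label{small}
Let $D$ be a family such that $M=\widetilde D$ fits into an exact sequence of bundles $0\to M\to\OO(-1)^b\to\OO^a\to0$. Then $M$ is an equivariant subbundle of an equivariant bundle $M'$ which fits into an exact sequence of bundles
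\[
0\to\OO(-1)^b\to M'\to\OO^c\to0.
\]
\end{proposition}
\begin{proof}
For $x_1,\dots,x_a\in M\otimes_RR_0$, let $M[x]$ be the bundle $M\oplus\bigoplus_iRf_i$ with $\varphi(f_i)=f_i+x_i$. By hypothesis and Lemma \ref{lang}(3), the set of $x$ for which $M[x]\cong\OO(-1)^b$ is open and nonempty.

Let $\xi=\varphi^\nu(T)/\varphi^{\nu-1}(T)$. It is an Eisenstein polynomial in $T$ of degree $p^{\nu-1}(p-1)$ with constant term $p$. By the choice of $s$, Lemma \ref{runge} applies with $\theta=p/\xi$. Hence we may take $x_i=(\varphi-1)y_i$ with $y_i\in\xi^{-m}M$ for some $m$, and we may still perturb the $y_i$ slightly.

The ideal $(\xi)$ is stable under $G$, and $\tR^I/\xi=\mathbb C_p$. By Hensel's lemma, $\overline{\mathbb Q}_p$ embeds equivariantly in $\tR^I/\xi^m$. The subring $\overline{\mathbb Q}_p[\xi]$ is dense, by induction on $m$, since its closure contains $\xi^{m-1}\tR^I/\xi^m\tR^I$. For a finite Galois extension $L$ of $\Qp$, put
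\[
S=L\otimes_{\Qp}(\xi^{-m}D^I/D^I).
\]
This is a finite projective $A$-module with a continuous action of $G$. It has an equivariant map $j:S\to\xi^{-m}M/M$, and the union over $L$ of the images is dense. So we may assume that $y_i\bmod M=j(\sigma_i)$ with $\sigma_i\in S$.

Enlarge $S$ to a free module by adding a projective module on which $G$ acts trivially and $j$ vanishes. Add a further summand $A^a$ in the same way, and add its $i$-th basis vector to $\sigma_i$. Now $\sigma_1,\dots,\sigma_a$ are part of a basis of $S$. Extend $j$ linearly to $S\otimes_AR$, and put
\[
M'=\{(y,\sigma)\in\xi^{-m}M\oplus(S\otimes_AR):y\bmod M=j(\sigma)\}.
\]
With the diagonal actions, $M'$ is an equivariant extension of $S\otimes_A\OO$ by $M$. The elements $f_i=(y_i,\sigma_i)$ satisfy $\varphi(f_i)=f_i+x_i$. Together with $M$ they generate a subbundle $M[x]\cong\OO(-1)^b$, and the quotient is trivial.
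\end{proof}

\subsection{Invariant extension classes}
Let $L$ be a finite extension of $\Qp$ with $ps\leq r_L$, and let $N$ be a $(\varphi,\Gamma_L)$-module over $\cR_{L,A}$ defined on $(0,ps]$. The next lemma is a variant of \cite[Lemma 6.1.1]{Ke05} and of its version for families in \cite[\S2.2]{Li13}.

\begin{lemma}\label{model}
Let $h\geq3$. Suppose that $N^I$ has a basis in which the matrix $F$ of $\varphi$ satisfies $|F-\Phi|_s\leq p^{-2}$, where $\Phi$ is diagonal with entries $\varpi$ or $\varpi^2$. Then $N^{(0,ps]}$ has a basis in which the matrix $F'$ of $\varphi$ satisfies $|F'|_r\leq|\varpi|$ and $|F'^{-1}|_r\leq|\varpi|^{-2}$ for all $r\leq s$.
\end{lemma}
\begin{proof}
Split a matrix $Z$ over $\cR_{L,A}^{\{s\}}$ as $Z^++Z^-$, where $Z^+$ contains the powers $T_L^i$ with $|T_L^i|_s\leq p^{-1}$. Then $|\varphi(Z^+)|_s\leq p^{-1}|Z|_s$, and $|Z^-|_r\leq p|Z|_s$ for $r\leq s$. Since $|\Phi^{-1}|<p$, the map
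\[
Z\mapsto F-\Phi+F\varphi(Z^+)\Phi^{-1}-Z^+\Phi^{-1}Z^-
\]
is a contraction of the ball $|Z|_s\leq p^{-2}$. For its fixed point, the matrix $U=1+Z^+\Phi^{-1}$ is invertible over $I$, and $F'=U^{-1}F\varphi(U)$ equals $\Phi+Z^-$. As $|Z^-|_r\leq p^{-1}<|\varpi|^2$, the matrix $F'$ is invertible on $(0,s]$ with the stated bounds. The relation $\mathrm e=\varphi(\mathrm e)F'^{-1}$ continues the new basis $\mathrm e$ to $(0,ps]$.
\end{proof}

For large $n$, let $\gamma_n\in\Gamma_L$ be the element with $\chi(\gamma_n)=1+p^n$. The following result is analogous to the density of locally constant functions among the functions of class $C^r$ on $\mathbb Z_p$ for $r<1$. The inversion of $\gamma_n-1$ at the end of its proof follows \cite{CC} and \cite[\S3.1]{KPX}.

\begin{proposition}\label{smooth}
Suppose that $N^{(0,ps]}$ has a basis in which $|F|_r\leq\alpha<1$ and $|F^{-1}|_r\leq\beta<p$ for all $r\leq s$. Let $x\in N^{(0,s]}$ satisfy $\psi(x)=0$. Then there are $u_n\in(\widetilde N^{\{s\}})^{H_L}$ tending to $0$ such that, for all large $n$,
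\[
(\gamma_n-1)(x-u_n)\in(\varphi-1)(\widetilde N^I)^{H_L}.
\]
\end{proposition}
\begin{proof}
We compute norms in the given basis. The letter $C$ denotes constants independent of $n$ and of the vectors $z$ below. Let $\cB$ be the Banach module of those $z\in N^{(0,s]}$ for which $\|z\|=\sup_{r\leq s}|z|_r$ is finite. We have
\[
|\psi(z)|_{pr}\leq\beta p^{c_Lr}|z|_r, \tag{$**$}
\]
so $\psi$ and $\varphi\psi$ are bounded operators on $\cB$.

\emph{Step 1: the image of $\psi-1$ on $\cB$.}
Write $z=z^-+z^0+z^+$, where the exponents of $T_L$ lie in $(-\infty,-k)$, $[-k,0)$ and $[0,\infty)$ respectively. Put $\kappa z=\varphi(z^+)+\psi(z^-)$. On both $\cB$ and $N^{\{s\}}$, the first term has operator norm at most $\alpha$. The second term has norm at most $C|z^-|_{s/p}$, so its operator norm tends to $0$ as $k\to\infty$. Fix $k$ such that $\kappa$ is a contraction on both spaces. For $y\in\cB$ we have
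\[
(1-\kappa)y=y^0+(\psi-1)(\varphi(y^+)-y^-).
\]

Let $Z$ be the finite free $A$-module of vectors $z^0$, and put $Z'=Z\cap(\psi-1)\cB$. As $A$ is noetherian, $Z'$ is finite and closed. Define a continuous map
\[
o:N^{\{s\}}\to Z/Z',\qquad z\mapsto((1-\kappa)^{-1}z)^0.
\]
The identity above shows that $z\in\cB$ lies in $(\psi-1)\cB$ if and only if $o(z)=0$. In that case $z=(\psi-1)w$ with $\|w\|\leq C\|z\|$: choose preimages of a finite set of generators of $Z'$, and apply the open mapping theorem to $Z'$. Since $\cB$ is dense in $N^{[s/p,s]}$, the map $o$ also kills $(\psi-1)N^{[s/p,s]}$.

\emph{Step 2: bounded representatives.}
Let $z\in N^{[s/p,s]}$ satisfy $\psi(z)=0$. We claim that there is $z'\in\cB$ with
\[
\psi(z')=0,\qquad \|z'\|\leq C|z|_s,\qquad z-z'\in(\varphi-1)N^I.
\]
Solve $y-\varphi(y^+)=z$ in $N^{\{s\}}$ by iteration, and put $z_1=y^-+y^0$. Then $z_1\in\cB$, $\|z_1\|\leq|z|_s$ and
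\[
z_1=z+(\varphi-1)y^+=(1-\psi)(z+\varphi(y^+)).
\]
Hence $o(z_1)=0$, and $z_1=(\psi-1)w$ with $\|w\|\leq C|z|_s$. Take $z'=(\varphi\psi-1)w$. It is killed by $\psi$, and $z'-z_1=(\varphi-1)\psi(w)$.

\emph{Step 3: inverting $\gamma_n-1$.}
Once $\gamma-1$ has operator norm at most $p^{-1}$ on $N^{\{s\}}$, the norm of $\gamma^a-1$ is at most $|a|$ for $a\in\mathbb Z_p$. So $z=(\gamma_n-1)x$ satisfies $|z|_s\leq Cp^{-n}$. Let $z'$ be given by Step 2. Since $\psi(z')=0$, we have on $\{s\}$
\[
\varphi^{-n}(z')=\sum_{0<i<p^n,\ p\nmid i}[\epsilon^{i/p^n}]z_i,
\qquad z_i=\psi^n((1+T)^{-i}z').
\]
Iterating $(**)$ gives $|z_i|_s\leq\beta^np^{c_Ls}\|z'\|\leq C(\beta/p)^n$.

For $v\in N^{\{s\}}$ we have
\[
(\gamma_n-1)([\epsilon^{i/p^n}]v)=[\epsilon^{i/p^n}]((1+T)^i\gamma_n-1)v.
\]
For $p\nmid i$, the element $(1+T)^i-1$ has an inverse of norm $p^s$. Hence, as soon as $\gamma_n-1$ has norm less than $p^{-s}$, the operator $(1+T)^i\gamma_n-1$ has an inverse of norm at most $p^s$. Let $v_i$ be the preimage of $z_i$, and put $u_n=\sum_i[\epsilon^{i/p^n}]v_i$. Then $|u_n|_s\leq C(\beta/p)^n$ tends to $0$, and
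\[
(\gamma_n-1)(x-u_n)=z-\varphi^{-n}(z')
=(z-z')+(\varphi-1)\sum_{j=1}^n\varphi^{-j}(z').\qedhere
\]
\end{proof}

\subsection{The embedding theorem}

\begin{proposition}\label{trivial}
Let $h\geq3$, and let $M$ be an equivariant bundle which fits into an exact sequence of bundles $0\to\OO(-1)^b\to M\to\OO^c\to0$. Then $M$ is an equivariant subbundle of $V\otimes_A\OO$ for some Galois family $V$.
\end{proposition}
\begin{proof}
For $z$ as in Lemma \ref{euler}, consider the block matrix
\[
F_z=\begin{pmatrix}\varpi 1_b&0&[z]1_b\\0&1_c&0\\0&0&\varpi^{-1}1_b\end{pmatrix}.
\]
By Lemmas \ref{euler} and \ref{lang}(2), there is $\delta\in(0,p^{-2})$, independent of $z$ and $s$, such that every matrix within $\delta$ of some $F_z$ defines a trivial bundle.

Choose a basis $e_1,\dots,e_{b+c}$ of $M$ adapted to the exact sequence. After multiplying the last $c$ vectors by a large power of $p$, the matrix of $\varphi$ is within $\delta/2$ of $\diag(\varpi1_b,1_c)$. Write $M=\widetilde D$ by Theorem \ref{equivalence}, and fix $z$ as above.

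By \S1.1(c), we can approximate the $e_i$, their dual basis and $[z]$ by elements defined over $\varphi^{-m}(\cR_{L,A}^{(0,ps/p^m]})$, for some $L$ and $m$. Apply $\varphi^{m+1}$, replacing $s$ with $s/p^{m+1}$ and $z$ with $z^{p^{m+1}}$. We may then assume that
\[
e_i\in\varphi(D_L^{(0,p^2s]}),\qquad
|\zeta-[z]|_s<\delta\ \text{ for some }\zeta\in\varphi(\cR_L^{(0,p^2s]}),
\]
and that the matrix of $\varphi$ is within $\delta$ of $\diag(\varpi1_b,1_c)$. The $e_i$ form a basis of $D_L^I$, because their pairing with the approximate dual basis is close to the identity matrix.

For $1\leq i\leq b$, put $x_i=(1+T)\zeta e_i$. This vector is killed by $\psi$, and it is within $\delta$ of $[\epsilon z]e_i$. Note that $|\epsilon z|=|z|$. By Lemma \ref{model}, Proposition \ref{smooth} applies to $N=D_L\langle\varpi\rangle$, with $\alpha=|\varpi|$ and $\beta=p^{2/h}$. Hence, for some large $n$, there are $H_L$-invariant vectors $x_i'\in M\otimes_RR_0$ and $w_i\in M$ with
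\[
|x_i'-[\epsilon z]e_i|_s<\delta,\qquad
(\gamma_n-1)x_i'=(\varpi\varphi-1)w_i.
\]
Define a bundle
\[
M'=M\oplus\bigoplus_{i=1}^bRf_i,\qquad \varphi(f_i)=\varpi^{-1}f_i+x_i'.
\]
Its matrix is within $\delta$ of $F_{\epsilon z}$, so $M'$ is trivial.

Let $G'\subset G_L$ be the preimage of $\gamma_n^{\mathbb Z_p}$. The formula $c_i(\gamma_n^k)=(1+\gamma_n+\dots+\gamma_n^{k-1})w_i$ extends to a continuous cocycle on $\gamma_n^{\mathbb Z_p}$, as one sees modulo each $p$-power multiple of an invariant lattice. Inflate it to $G'$, and set $g(f_i)=f_i+\varpi c_i(g)$. Since $(g-1)x_i'=(\varpi\varphi-1)c_i(g)$, this action of $G'$ commutes with $\varphi$. Therefore $V'=\mathrm H^0(M')$ is a finite free $A$-module with a continuous action of $G'$, and $M'=V'\otimes_A\OO$.

Let $\iota:M\to M'$ be the inclusion, and put $V=\operatorname{Ind}_{G'}^GV'$. The map
\[
M\to V\otimes_A\OO,\qquad y\mapsto\sum_{g\in G/G'}g\otimes\iota(g^{-1}y)
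\]
is $G$-equivariant. It is a split injection of $R$-modules because its component $\iota$ is one.
\end{proof}

We now allow any finite extension $K$ of $\Qp$.

\begin{theorem}\label{main}
Let $D$ be a family of $(\varphi,\Gamma_K)$-modules over an affinoid algebra $A$. If all rigid fibers of $D$ have negative (resp.\ positive) slopes, then $D$ is a submodule (resp.\ quotient) of $\Drig(V)$ for some Galois family $V$ over $A$. We may take $V$ to be given by a homomorphism $G_K\to\GL_n(A^\circ)$ which is congruent modulo $p$ to a permutation representation.
\end{theorem}
\begin{proof}
By duality it suffices to treat negative slopes. The induction of $D$ to $\Qp$ has the same slopes as $D$, and its restriction to $K$ contains $D$ as a direct summand. So for the first assertion we may assume $K=\Qp$.

By Theorem \ref{vanishing}, we can choose $h\geq3$ so large that $\mathrm H^1(\widetilde D^\vee_{A\otimes E}(-2))=0$, where $E=\Qp(p^{1/h})$. A Galois family over $A\otimes E$ is also one over $A$, and $D$ is a direct summand of $D\otimes E$. We may therefore replace $A$ with $A\otimes E$.

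Theorem \ref{uniformization} gives an elementary bundle $M=\widetilde D^{\oplus m}\oplus\widetilde\cE$, where $\cE$ has slopes less than $-1$. Since $2/h<1$, Theorem \ref{vanishing} also applies to $\cE^\vee(-2)$, so $\mathrm H^1(M^\vee(-2))=0$. By Proposition \ref{linear}(2), the equivariant bundle $M\oplus\OO(-2)^c$ satisfies the hypothesis of Proposition \ref{small} for some $c$. Propositions \ref{small} and \ref{trivial} embed it, and hence $\widetilde D$, as an equivariant subbundle of some $V\otimes_A\OO$. By Theorem \ref{equivalence}, $D$ is a submodule of $\Drig(V)$.

For the last assertion, choose a basis of $V$ and an open subgroup $G'\subset G_K$ acting by matrices in $1+p\mathrm M_n(A^\circ)$. Replace $V$ with $\operatorname{Ind}_{G'}^{G_K}V$, which contains $V$ as a direct summand.
\end{proof}

\begin{corollary}\label{subquotient}
Let $D$ be any family of $(\varphi,\Gamma_K)$-modules over $A$.
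\begin{enumerate}
\item[(1)] $D$ is a subquotient of $\Drig(V)$ for some Galois family $V$ over $A$.
\item[(2)] There are Galois families $V_i$ over $A$, integers $k_i$ and an exact sequence
\[
0\to D\to\Drig(V_0)\langle p^{-k_0}\rangle\to\Drig(V_1)\langle p^{-k_1}\rangle\to\cdots.
\]
\item[(3)] The rigid fibers of $D$ have nonpositive slopes if and only if $D_{A\otimes E}\langle\alpha\rangle$ embeds in a Galois family for every finite extension $E$ of $\Qp$ and every $\alpha\in E$ with $0<|\alpha|<1$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{uniformization} and Proposition \ref{linear}(1), applied with $h=1$ to the induction of $D$ to $\Qp$, the slopes of the rigid fibers are bounded above. Hence $D\langle p^k\rangle$ is a submodule of some $\Drig(V_0)$ for large $k>0$. Repeating this with the cokernel gives (2).

By Theorem \ref{main}, the twist of the unit object by $\langle p^{-k}\rangle$ is a quotient of some $\Drig(V')$. So $D$ is a quotient of the submodule $D\langle p^k\rangle\otimes\Drig(V')$ of $\Drig(V_0\otimes V')$, which gives (1). Part (3) follows from Theorem \ref{main} and the semistability of \'etale $\varphi$-modules.
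\end{proof}

\subsection{An example}\label{example}
We check that slope $0$ cannot be allowed in Theorem \ref{main}.

\begin{example}
Let $K=\Qp$ and $A=\Qp\langle Y,Y^{-1}\rangle$. Let $D$ be Chenevier's family, with a basis $e$ fixed by $\Gamma$ and $\varphi(e)=Ye$. All its fibers are \'etale.

A nonzero map from $D$ to some $\Drig(V)$ would give a nonzero $f=\sum_{i\in\mathbb Z}f_iY^i\in R$ with $\varphi(f)=Yf$. Then $\varphi(f_i)=f_{i-1}$ for all $i$. These equations continue $f_0$ to $\tR^J$ for every closed interval $J\subset(0,\infty)$, and
\[
|f_0|_{p^js}=|f_{-j}|_s\longrightarrow0\qquad(j\to\pm\infty).
\]
Since $\log|f_0|_r$ is convex in $r$, we get $f_0=0$, and so $f=0$. Thus $D$ embeds in no Galois family, and by duality it is a quotient of none.

On the other hand, Corollary \ref{subquotient} shows that $D$ is a subquotient of a Galois family over the whole circle, and that it embeds in one after any twist of negative slope, however small.
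\end{example}

\end{document}
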